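# Exact decay rate and statistics of the Loschmidt echo in uniformly chaotic systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, with controlled errors, the Loschmidt echo of a particle on a negatively curved manifold of any dimension, perturbed by a weak static Gaussian potential. We prove that the mean echo decays at the smaller of two rates: a golden-rule rate, and the order-two Rényi entropy $K_2$ of the classical flow, which does not depend on the perturbation. In an infinite sample this holds up to any multiple of the Ehrenfest time, and for potentials as large as any positive power of $\hbar$. At fixed coupling above threshold, with a disorder-free source, the normalized echo becomes exponentially distributed, so $K_2$ also governs single realizations. The law for the mean holds as well in a fixed compact sample with short-range disorder, up to a fraction of the Ehrenfest time. On a surface, $K_2$ equals the Lyapunov exponent only if the curvature is constant. PACS: 03.65.Sq, 05.45.Mt

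Quantum evolution can be reversed in principle, but every actual reversal is imperfect. How fast the imperfection erases the initial state is a basic question for decoherence, for echo experiments in magnetic resonance, and for quantum computation. Peres [1] proposed this sensitivity as a signature of chaos. For a Hamiltonian $\mathcal H_0$ and a perturbation $\Sigma$, it is measured by the Loschmidt echo

$$M(t)=|m(t)|^2,\qquad m(t)=\langle\psi|e^{i\mathcal H_0t/\hbar}e^{-i(\mathcal H_0+\Sigma)t/\hbar}|\psi\rangle .\tag{1}$$

Jalabert and Pastawski [2] predicted that, for chaotic $\mathcal H_0$ and quenched disorder $\Sigma$, the mean echo decays as $e^{-\lambda t}$. Here $\lambda$ is the mean Lyapunov exponent, the perturbation lies in a window of strengths, and $t$ is well below the Ehrenfest time $t_E\sim\lambda^{-1}\ln(1/\hbar)$. Weaker perturbations give golden-rule decay [3]. Silvestrov, Tworzydło and Beenakker [4] argued that, with one unstable direction, $\lambda$ must be replaced by a generalized exponent $\lambda_1$. Persistence beyond $t_E$ was advocated in Ref. [5] and questioned in Ref. [6], and some simulations find the regime elusive [7]. All these analyses rest on uncontrolled approximations or on numerics. The rigorous results we know of for negatively curved surfaces show that the echo drops below one, but give no rate [8].

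In this work we prove the perturbation-independent decay, directly from the Schrödinger equation, for the standard model of strong chaos. We find the rate in every dimension, locate the threshold exactly, pass the Ehrenfest time, and obtain the probability law of $M$. The precise statements are Eqs. (23)–(25).

Let $Y$ be a compact manifold of dimension $d\ge2$ with negative sectional curvature, and $X$ its universal cover. We take $\mathcal H_0=-\hbar^2\Delta/2$ and write $|xy|$ for distance. In polar coordinates $x=(r,\theta)$ about a point $o\in X$, the volume element is $J\,dr\,d\theta$ and the rays are $q_\theta(s)=(s,\theta)$. The initial state is a localized packet of unit speed,

$$\psi=J^{-1/2}\,b_0(r,\theta)\,e^{ir/\hbar},\qquad \int|b_0|^2dr\,d\theta=1 .\tag{2}$$

The envelope $b_0$ is smooth, independent of $\hbar$, and has compact support, as small as we like, in $2<r<3$. The perturbation is the Gaussian limit of a dense set of impurities of range $\xi$,

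$$\Sigma=\hbar gV,\qquad V(x)=\xi^{-(d+1)/2}\int f(|xy|/\xi)\,W(dy).\tag{3}$$

Here $W$ is spatial white noise. The profile $f$ is smooth and even, nonincreasing and positive on $[0,1)$, and zero beyond.

We treat first the *infinite sample* $X$, with $\xi$ fixed. The noise occupies either all of $X$ or only $r>3+\xi$, a case we call a *clean source*. The *finite sample* $Y$ comes afterwards. Disorder averages are written $\langle\cdot\rangle$, and $\|Q\|^2=\langle|Q|^2\rangle$. Positive constants $c,C$ do not depend on $\hbar$ or $t$, and $\asymp$ means equality up to such factors.

Two functions on the unit tangent bundle of $Y$ enter the answer. The first, $u>0$, is the local growth rate of unstable volume. It is Hölder continuous, and its Liouville average is the sum $h_{KS}$ of the positive Lyapunov exponents. The second, $\gamma>0$, is the integral over all $s$ of the covariance of the homogeneous field $V$ between times $0$ and $s$ along a geodesic. With the topological pressure $P(F)=\sup_\mu(h_\mu+\int F\,d\mu)$, for which $P(-u)=0$ [9], we define

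$$K_2=-P(-2u),\qquad \Gamma(g)=-2P(-u-g^2\gamma/2).\tag{4}$$

$K_2>0$ is the order-two Rényi entropy of the flow [10]. The rate $\Gamma$ increases continuously and strictly from $0$ to $\infty$, and equals the golden-rule value $g^2\gamma$ when $\gamma$ is constant. There is thus a unique $g_c$ with $\Gamma(g_c)=K_2$.

We shall use some standard facts about rays. If the curvature is at most $-\kappa^2$ and $D(s)$ is the distance between two rays at radius $s$, then $\sinh(\kappa D/2)/\sinh\kappa s$ is nondecreasing. Nearby rays therefore converge exponentially towards $o$. Rays a distance $c$ apart reach any prescribed separation in bounded time.

The *cell* $B_s(\theta)$ of generation $s$ is the set of directions whose rays lie within distance $1$ of $q_\theta(s)$ at radius $s$. Write $F_\theta(s)$ for the value of a Hölder function $F$ along a ray. Then $\int_0^sF_\theta$ varies by $O(1)$ over a cell. With $\mathcal J_s(\theta)=\exp\int_0^su_\theta$, one has $|B_s(\theta)|\asymp1/\mathcal J_s(\theta)$, and $J(s,\theta)\asymp\mathcal J_s(\theta)$ for $s\ge1$. The shadow lemma [11] provides a probability measure $\nu_F$ on directions with

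$$\nu_F(B_s(\theta))\asymp\exp\Big[\int_0^sF_\theta-sP(F)\Big].\tag{5}$$

Integrating $\nu_{F-u}(B_{s'}(\theta'))/|B_{s'}(\theta')|$ over $\theta'\in B_s(\theta)$ gives, for $s\le s'$,

$$\int_{B_s(\theta)}d\theta'\,\exp\int_s^{s'}F_{\theta'}\ \asymp\ \frac{e^{(s'-s)P(F-u)}}{\mathcal J_s(\theta)} .\tag{6}$$

In particular, $\int d\theta/\mathcal J_s\asymp e^{-K_2s}$ over any fixed open set of directions.

For $n\ge1$, the set $B_n(\theta)\setminus B_{n+C}(\theta)$ contains a cell of generation $n+C$: center it on a ray at distance $1/2$ from $q_\theta(n)$. By Eq. (5), this cell carries a fixed fraction of the measure of $B_n(\theta)$. Hence, for some $\beta>0$,

$$\mathcal J_n(\theta)^{-2}e^{K_2n}\asymp\nu_{-2u}(B_n(\theta))\le Ce^{-2\beta n}.\tag{7}$$

We now construct the *semiclassical evolution*. Fix any $L>0$ and $0<\delta<1$, and assume

$$t\le L\ln(1/\hbar),\qquad \varepsilon:=\hbar g\le\hbar^\delta .$$

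The function $J^{-1/2}b\,e^{i(r-t/2+S)/\hbar}$ solves the perturbed Schrödinger equation with initial state (2) if $S=0$ and $b=b_0$ at $t=0$, and

$$\begin{aligned}(\partial_t+\partial_r)S&=-\varepsilon V-\tfrac12|\nabla S|^2,\\
(\partial_t+\partial_r)b&=-\nabla S\cdot\nabla b-\tfrac12(\Delta S-\nabla S\cdot\nabla\ln J)\,b+\tfrac{i\hbar}{2}J^{1/2}\Delta(J^{-1/2}b).\end{aligned}\tag{8}$$

We solve these equations order by order, with $S=\sum_{j\ge1}\varepsilon^jS_j$ and $b=\sum\varepsilon^j\hbar^lb_{jl}$. Each coefficient is an integral along a ray of earlier ones, and so is a polynomial in $W$. Every $b_{jl}$ vanishes outside the support of $b_{00}=b_0(r-t,\theta)$.

These coefficients do not grow exponentially, because the wave front expands (compare Ref. [12]). Call a field on $t+1\le r\le t+4$ *tame* if every moment of each covariant derivative is bounded, uniformly in $x$, by a constant times a power of $1+t$. The potential $V$ and the curvature tensor $\mathsf R$ are tame.

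The Hessian $\mathsf A=\nabla^2r$ is nonnegative, is bounded for $r\ge1$, and obeys $\nabla_{\partial_r}\mathsf A+\mathsf A^2+\mathsf R(\cdot,\partial_r)\partial_r=0$. Differentiating $n$ times gives

$$\nabla_{\partial_r}\nabla^n\mathsf A+\mathcal A\,\nabla^n\mathsf A=\text{terms of lower order},$$

where $\mathcal A$ is the sum of the actions of $\mathsf A$ on the tensor indices. Since $\mathcal A\ge0$, the growth rate of $|\nabla^n\mathsf A|$ is at most the norm of the right side. By induction $\mathsf A$ is tame. The same commutation shows that $\partial_t+\partial_r$ has tame solutions for tame sources and smooth initial data. Thus $\ln J$, whose radial derivative is $\operatorname{tr}\mathsf A$, is tame, and so are all $S_j$ and $b_{jl}$.

Truncate the series at total order $n$. The residual in the Schrödinger equation is $(\varepsilon+\hbar)^{n+1}J^{-1/2}$ times a quantity whose moments are polynomial in $t$. Its support has bounded measure $dr\,d\theta$. By Duhamel's formula, the error in the wave function is $O(\hbar^N)$ in every moment, for any prescribed $N$, once $n$ is large. This argument applies to any self-adjoint realization of the Hamiltonian, and to any sample containing the ball $r\le t+4+\xi$. Taking the overlap with the solution for $\varepsilon=0$, we obtain

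$$m(t)=\int dr\,d\theta\ e^{i(Z+R)}(\rho+A)+O(\hbar^N),\qquad\rho=|b_0(r-t,\theta)|^2,\tag{9}$$

$$Z(x)=gS_1=-g\int_{r-t}^rV(q_\theta(s))\,ds=:-g\int k_x(y)\,W(dy).\tag{10}$$

The kernel $k_x\ge0$ is supported within $\xi$ of the ray segment ending at $x$. The leading term of Eq. (9) is the dephasing representation [13]. The corrections $A$ and $R=g\sum_{j\ge2}\varepsilon^{j-1}S_j$ are polynomials in $W$, and $A$ is supported in the shell $2\le r-t\le3$. With $\eta=\hbar^{\delta/2}$ and $\hbar$ small, tameness gives

$$\|A\|\le\eta,\qquad\|R\|\le\eta g,\qquad\|R(x)-R(x')\|\le\eta g\min(1,|xx'|).\tag{11}$$

The variance of $Z(x)-Z(x')$ is $g^2w$, where $w=\int(k_x-k_{x'})^2dy$. For $t$ larger than a constant $t_0$,

$$w\ge c\min(1,|xx'|^2),\qquad w\le C|xx'|^2\ \text{ if }|xx'|\le1 .\tag{12}$$

The upper bound follows from the triangle inequality. A radial shift changes only the ends of the segment, and an angular separation decays exponentially backwards.

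For the lower bound, put $a=|xx'|$ and fix a small $\alpha>0$. Suppose first that $a\le a_0\ll\alpha$. Of the two directions at $x$ along the geodesic $xx'$, take one making a non-obtuse angle with $\nabla r$. Let $y$ lie at distance $\xi-\alpha$ from $x$ on the bisector of this angle. Only the last stretch of each segment, of length $O(\alpha)$, is within $\xi$ of $y$. Along that stretch, the distances from $y$ to corresponding points of the two segments differ by at least $a/2$, always with the same sign. Since $f$ is monotone, $|k_x(y)-k_{x'}(y)|\ge ca\,f(1-\alpha/2\xi)$. The same holds on a ball of radius $c\alpha$ about $y$, so $w\ge ca^2$.

Suppose next that $a\ge a_0$, with $r(x)\ge r(x')$. Every point $z$ of the segment of $x'$ lies in the convex ball $r\le r(x)$ and satisfies $|xz|\ge a_0/2$. Take $y$ on the prolongation of the ray of $x$, at distance $\xi-\alpha'$ from $x$. The angle $yxz$ is at least $\pi/2$, so $|yz|^2\ge(\xi-\alpha')^2+a_0^2/4$. For small $\alpha'$, $k_{x'}$ vanishes on a fixed ball about $y$ on which $k_x\ge c$. This proves Eq. (12).

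The *disorder average* needs care, because the echo may be far smaller than $\eta$ and because $R$ need not be small. On polynomials in $W$ of bounded degree, all $L^p$ norms with $p<\infty$ are equivalent [14]. Let $Z$ be any variable linear in $W$, of variance $v$, and put $\zeta=Z/\sqrt v$. The Hermite polynomials obey $\langle e^{iZ}\mathrm{He}_j(\zeta)\rangle=(i\sqrt v)^je^{-v/2}$. Expanding in them the conditional mean, given $\zeta$, of a polynomial $Q$ of degree $n$ yields

$$|\langle e^{iZ}Q\rangle|\le C(1+v)^{n/2}e^{-v/2}\|Q\| .\tag{13}$$

Now let $R$ be a real polynomial with $\|R\|\le C\eta\sqrt v$, and let $\|Q-Q_0\|\le C\eta$ for a bounded constant $Q_0$. We claim that, for every $N$,

$$\langle e^{i(Z+R)}Q\rangle=\big[Q_0+O(\eta^{1/4})\big]e^{-v/2}+O(\eta^N).\tag{14}$$

If $v\le1/\eta$, then $\|R\|\le C\eta^{1/2}$, and we expand $e^{iR}$ to order $2N$. By Eq. (13), the terms other than $Q_0$ contribute at most $C\eta^{1/2}(1+v)^Ce^{-v/2}$. This is $O(\eta^{1/4})e^{-v/2}$ for $v\le\ln^2\eta$, and $O(\eta^N)$ otherwise.

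If $v>1/\eta$, Gaussian integration by parts in $\zeta$ gives

$$\langle e^{i(Z+R)}Q\rangle=\langle e^{i(Z+R)}\mathcal DQ\rangle,\qquad\mathcal DQ=v^{-1/2}\big[i(\partial_\zeta-\zeta)Q-(\partial_\zeta R)\,Q\big].$$

Here $\mathcal DQ$ is again a polynomial, and $\|\mathcal DQ\|\le C\eta^{1/2}\|Q\|$. After $2N$ iterations the average is $O(\eta^N)$, as is $e^{-v/2}$. This proves the claim.

By Eqs. (11) and (12), we can apply Eq. (14) to the phase difference of each pair of points in $|m|^2$:

$$\langle M\rangle=I+O(\eta^{1/4}I^*)+O(\hbar^N),\qquad I=\iint\rho(x)\rho(x')\,e^{-g^2w/2}.\tag{15}$$

Both integrals use $dr\,d\theta$, and $I^*$ is $I$ with $\rho$ replaced by the indicator of the shell. Our upper bounds on $I$ will apply equally to $I^*$, and our lower bounds will exceed a fixed power of $\hbar$. Both errors are therefore negligible relative to $I$.

To evaluate $I$ at *fixed coupling*, we classify pairs by the radius $\tau$, capped at $t$, at which their rays reach distance $1$. In the region $r(y)\le\tau+C$, exponential convergence makes $k_x-k_{x'}$ bounded in $L^2(dy)$. Outside it the two kernels have disjoint supports. Hence

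$$w=\int_\tau^t(\gamma_\theta+\gamma_{\theta'})\,ds+O(1).\tag{16}$$

The integrand of $I$ is thus comparable to $\rho(x)\rho(x')E_\tau(\theta)E_\tau(\theta')$, with $E_s(\theta)=\exp[-\frac{g^2}{2}\int_s^t\gamma_\theta]$. Equation (6) gives

$$\int_{B_n(\theta)}E_n\,d\theta'\asymp\frac{e^{-\Gamma(t-n)/2}}{\mathcal J_n(\theta)},\qquad\int d\theta\,E_n(\theta)\int_{B_n(\theta)}E_n\,d\theta'\asymp e^{-K_2n-\Gamma(t-n)}.\tag{17}$$

For the second estimate, cover the directions by cells of generation $n$ with bounded overlap, apply the first estimate in each, and use $\int d\theta/\mathcal J_n\asymp e^{-K_2n}$.

Summing over $n=\lfloor\tau\rfloor$ bounds $I$ from above. For the lower bound, restrict to an open product set on which $\rho\ge c$. For $C\le n\le t-C$, let $\theta'$ run over the cell contained in $B_n(\theta)\setminus B_{n+C}(\theta)$. Equation (17) still holds for this cell, and each pair is counted a bounded number of times. Therefore

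$$I\asymp\sum_{0\le n\le t}e^{-K_2n-\Gamma(t-n)}.\tag{18}$$

The two ends of this sum are the non-diagonal and diagonal terms of Ref. [2].

For *strong coupling*, fix $g_1>g_c$ and let $g\ge g_1$. By Eq. (12), pairs with $|xx'|\ge1$ contribute at most $e^{-c(g^2-g_1^2)}$ times the value of $I$ at $g_1$, which is $O(e^{-K_2t})$. For closer pairs, $w\asymp|xx'|^2$. Since $dr'\,d\theta'$ is the volume element divided by $J$, their integral over $x'$ is comparable to $g^{-d}/\mathcal J_t(\theta)$. Uniformly in $g$, then,

$$I\asymp g^{-d}e^{-K_2t}.\tag{19}$$

We turn to the *fluctuations*, for a clean source, fixed $g>g_c$, and $t\to\infty$. Now $R$ is small and can be expanded. By Eq. (13), $\langle M^p\rangle$ is given by

$$I_p=\int\prod_{j=1}^{2p}\rho(x_j)\ e^{-g^2w_p/2},\qquad w_p=\int\Big(\sum_j\pm k_{x_j}\Big)^2dy,\tag{20}$$

with $p$ signs of each kind. The error is at most $\eta t^CI_p^*+O(\hbar^N)$, where the star again denotes the shell indicator. The bounds below also apply to $I_p^*$, so this error is negligible.

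Let $i(j)$ be the last ray from which ray $j$ separates, and $n_j$ the integer part of that capped radius. Ties are broken by a fixed ordering of the pairs. The only cycles of the map $j\mapsto i(j)$ then have length two, so its graph consists of mutual pairs with trees attached. Beyond radius $n_j+C$, the noise near ray $j$ touches no other ray. The integrand is therefore at most $C\prod_jE_{n_j}(\theta_j)$, with $\theta_j\in B_{n_j}(\theta_{i(j)})$.

There are only $t^C$ choices of the map and of the $n_j$. For each choice we integrate the trees from their leaves inwards. By Eqs. (7) and (17), and since $\Gamma>K_2$, each tree vertex contributes at most

$$Ce^{-\Gamma(t-n)/2-(K_2/2+\beta)n}\le Ce^{-(K_2/2+c)t}.$$

Each mutual pair contributes at most $Ce^{-K_2n-\Gamma(t-n)}$. Up to terms exponentially smaller than $e^{-pK_2t}$, only configurations of $p$ pairs survive, each pair staying together until radius $2t/3$.

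Two further restrictions cost equally little. First, confining a pair to a cell $B$ of generation $t/3$ multiplies its bound by $C\nu_{-2u}(B)$, according to Eq. (6). By Eq. (7), we may thus assume that different pairs separate before $t/3$. Second, a pair with equal signs gains an additional variance of at least $ct$ between the radii $t/3+C$ and $2t/3$. So each pair has opposite signs.

The kernels $k_{x_i}-k_{x_j}$ of different pairs now overlap only in $r(y)\le t/3+C$. Their norms there are $O(e^{-\kappa t/3})$, because the mismatch of the initial ends lies in the clean region. Hence $w_p$ is the sum of the $p$ pair variances, up to $o(1)$. The estimates just made let us remove the restrictions from the factorized integral. There are $p!$ ways to match the signs, so $I_p=p!\,I^p(1+o(1))$. These are the moments of the exponential law, and they determine it.

Finally we consider the *finite sample* $Y$, where rays return, cross, and meet the same impurities again. The noise now lives on $Y$, and the support of $\psi$ is assumed to project injectively to $Y$. We fix $g>0$, put $\Lambda=\ln(1/\xi)$, and let $t\to\infty$ with

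$$\ln t\ll\Lambda\ll t\le c_0\ln(1/\hbar),$$

where $c_0$ is a small constant. An example is $t=c_0\ln(1/\hbar)$ and $\Lambda=t^{1/3}$. Powers of $1/\xi$ are then $e^{o(t)}$, and $\gamma$ tends uniformly to

$$\gamma_0=\int_{\mathbb R^{d-1}}dz\,\Big[\int ds\,f\big(\sqrt{s^2+|z|^2}\big)\Big]^2 .$$

Let $\psi'$ be $\psi$ multiplied, on each ray, by the factor $e^{iZ}$ that this ray will acquire by time $t$. The perturbed evolution of $\psi$ and the unperturbed evolution of $\psi'$ have the same leading WKB approximation at time $t$. Second derivatives of the amplitudes are at most $e^{Ct}(1+g\|V\|_{C^2})^2$, and at most $e^{Ct}$ sheets project onto any point of $Y$. Duhamel's formula and unitarity then give

$$m=\langle\psi|\psi'\rangle+O(\hbar e^{Ct})=\int\rho\,e^{iZ}+O(\hbar e^{Ct})$$

in mean square. The mean square of the main term is again $I$, with the kernels now defined on $Y$. Pairs with $|xx'|\le\xi^2$ in the cover have $w\le C\xi^{-3}|xx'|^2\le1$. Hence $I\ge c\,\xi^{2d}e^{-K_2t}$, and the error is negligible for small $c_0$.

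For the upper bound, let $z(s)$ and $z'(s')$ be the phase-space orbits of two rays. Call $(s,s')\in[2,t+3]^2$ an *encounter* if $z(s)$ is within $\xi^{1/2}$ of $z'(s')$ or of its time reverse. The orbits then stay within a small fixed distance $\epsilon_0$ for a time $\ell=c\Lambda$ in both directions.

Select $O(t/\ell)$ encounters whose windows of half-length $\ell$ cover all encounter times on both orbits, and round their times to a fixed fine grid. We call this list, with its orientations, a *pattern*. There are at most $(Ct)^{Ct/\ell}=e^{o(t)}$ patterns. Let $U$ and $U'$ be the unions of the windows on the two orbits.

Outside $U$, the first ray comes within $2\xi$ of the second only at crossings of angle at least $c\xi^{1/2}$. There are $O(t^2)$ such crossings, each lasting $O(\xi^{1/2})$. The rest of the first ray meets noise that the second never touches. Since $f\ge0$, returns of a ray to itself can only increase the variance from this noise. Exchanging the two rays and adding, we get

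$$w\ge\gamma_0\,(2t-|U|-|U'|)-o(t).\tag{21}$$

To bound the probability of a pattern, choose for each component of $U$ a maximal $\epsilon_0$-separated family of orbit segments of that length. A *word* $a$ selects one segment for each component. Its weight is $\omega(a)=\exp(-\int u)$, integrated along all its segments. Three estimates apply.

First, the directions that follow $a$ within $\epsilon_0$ have measure at most $e^{o(t)}\omega(a)$. Indeed, consider a cell whose generation is the start of a component. Its rays can follow only boundedly many lifts of the prescribed segment. Each lift confines them to one cell whose generation is the end of that component, of relative measure $\asymp\exp(-\int u)$. Induction over the components loses a factor $C^{t/\ell}$, and a window extending to negative times loses $e^{C\ell}$.

Second, $\sum_a\omega(a)^2\le e^{-K_2|U|+o(t)}$. This is the definition of pressure by separated sets, as every component is long.

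Third, the pattern and a word $a'$ on $U'$ determine the first orbit on $U$ within $C\epsilon_0$. By convexity of distance, a lifted segment is controlled by its two ends. Hence at most $C^{t/\ell}$ words $a$ are compatible with $a'$, and conversely.

The Cauchy–Schwarz inequality now bounds the probability of the pattern by

$$e^{o(t)}\sum_{a,a'\text{ compatible}}\omega(a)\,\omega(a')\le e^{-K_2(|U|+|U'|)/2+o(t)}.\tag{22}$$

With $n=(|U|+|U'|)/2\le t+o(t)$, Eqs. (21) and (22) give

$$I\le e^{o(t)}\max_{0\le n\le t}e^{-K_2n-g^2\gamma_0(t-n)}.$$

This matches the lower bound when $g^2\gamma_0\ge K_2$.

Below that threshold we assume also $\Lambda^2\ll t$, and use

$$I\ge\Big|\Big\langle\int\rho\,e^{iZ}\Big\rangle\Big|^2=\Big(\int\rho\ e^{-\frac{g^2}{2}\int k_x^2dy}\Big)^2 .$$

For any orbit segment of length $t$, $\int k^2dy$ equals $(\gamma_0+o(1))t$ plus a term due to returns within $2\xi$, where the covariance is $O(1/\xi)$. For a Liouville-distributed orbit, the probability of such a return, integrated over the time lag, is at most $C\xi^d\sum1/J\le C\xi^dt$. Here the sum runs over the other images in $X$ of the starting point, up to distance $t+1$. The return term therefore has mean at most $C\xi^{d-1}t^2\to0$.

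Lift these orbits so that they start at bounded distance from $o$. The law of their endpoint at infinity is comparable to $d\theta$. Thus all but a vanishing fraction of our rays are asymptotic to an orbit whose return term is below $1$. The two orbits converge exponentially after a bounded time shift, so their kernels differ by $O(\Lambda)$ in $L^2(dy)$. For these rays $\int k_x^2dy\le\gamma_0t+o(t)$, and $I\ge e^{-g^2\gamma_0t-o(t)}$ follows.

The main conclusion can now be stated in three parts.

**(A)** In the infinite sample, fix any $L>0$ and $0<\delta<1$. For small $\hbar$ and $t_0\le t\le L\ln(1/\hbar)$,

$$\langle M(t)\rangle\asymp\begin{cases}e^{-\Gamma(g)t},&g<g_c\ \text{fixed},\\ t\,e^{-K_2t},&g=g_c,\\ g^{-d}e^{-K_2t},&g_1\le g\le\hbar^{\delta-1}.\end{cases}\tag{23}$$

The last line is uniform in $g$, for any fixed $g_1>g_c$.

**(B)** In the infinite sample with a clean source and fixed $g>g_c$, let $t\to\infty$ with $t\le L\ln(1/\hbar)$. Then, for every $s\ge0$,

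$$\operatorname{Prob}\big[M>s\langle M\rangle\big]\to e^{-s},\qquad\text{and hence}\qquad-\frac1t\ln M(t)\to K_2\ \text{ in probability}.\tag{24}$$

**(C)** In the fixed compact sample, with fixed $g$ and $\ln t\ll\ln(1/\xi)\ll t\le c_0\ln(1/\hbar)$,

$$\frac1{\tau_\phi}:=-\lim\frac1t\ln\langle M(t)\rangle=\min\big(K_2,\ g^2\gamma_0\big).\tag{25}$$

When $g^2\gamma_0<K_2$, we require in addition $\ln(1/\xi)\ll\sqrt t$.

These results confirm the perturbation independence predicted in Ref. [2], but in general not its rate. Inserting the Liouville measure in Eq. (4) gives $K_2\le h_{KS}$. Equality forces that measure to be the equilibrium state of both $-u$ and $-2u$. Then $u$ is cohomologous to a constant, and the Liouville measure has maximal entropy [9,11]. On a surface, this happens only at constant curvature [15]. On every other negatively curved surface the echo decays strictly more slowly than $e^{-\lambda t}$, and by Eq. (24) this is not an effect of rare realizations. In constant curvature $-\lambda^2$, the rate is $(d-1)\lambda$.

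The window of strengths proposed in Ref. [2] reads $1\ll g\ll1/\hbar$ in our units. Equation (23) makes its lower end exact and reaches its upper end up to an arbitrarily small power of $\hbar$. It also shows that the Ehrenfest time does not limit the decay when the volume is unbounded. This is compatible with the saturation expected in a finite sample [6].

Several parts of this picture have antecedents. For one unstable direction, $K_2$ is the exponent $\lambda_1$ derived heuristically in Ref. [4], which also argued that the mean becomes typical once the packet has spread. Sums of Lyapunov exponents appear in the classical echo [16], and the variance of $M$ was estimated semiclassically in Ref. [17]. The pressure $P(-2u)$ arises in diagonal approximations for transfer operators [18]. The transition at $g_c$ parallels those of directed polymers with complex weights and of complex multiplicative chaos [19]. Gaussian limits for the wave function itself, at times $o(\ln(1/\hbar))$, were proved in Ref. [20].

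Our proofs require uniform hyperbolicity, Gaussian disorder, and a packet whose width does not shrink with $\hbar$. In the compact sample they give only the mean, and only for a fraction of the Ehrenfest time. Coherent states, mixed phase spaces, the approach to saturation, and the many-body systems of the echo experiments are not covered. For these, the question is whether the decay is still set by the probability that two trajectories stay together.
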